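\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{note*}{Note}

\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\pt}{\mathbf{pt}}
\newcommand{\SET}{\mathbf{Set}}
\newcommand{\set}{\mathbf{set}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ZZ}{\mathbb{Z}/2}
\DeclareMathOperator*{\colim}{colim}

\title{Condensed categories of models and conceptual completeness of countable geometric logic}
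\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lurie showed that a coherent topos can be recovered from its condensed category of points. We ask whether this extends to separable toposes, the classifying toposes of countable geometric theories, and show that the answer depends on set theory. Strong conceptual completeness for light condensed categories of countable models is equivalent to the conjunction of $\mathfrak b>\aleph_1$ and $\lim^1\mathbf A=0$, so it follows from the Open Colouring Axiom. Under the Proper Forcing Axiom, Lurie's theorem holds as stated for all separable toposes. Under the continuum hypothesis, there are two countable geometric theories which are not Morita equivalent and have equivalent condensed categories of models. In ZFC, a geometric morphism of separable toposes which induces an equivalence of condensed categories of points is an equivalence.
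\end{abstract}

\tableofcontents

\section{Introduction}

A geometric theory, taken up to Morita equivalence, is the same thing as a Grothendieck topos, and the models of the theory are the points of the topos. The bare category of points forgets a great deal: it does not distinguish a Hausdorff space from its underlying set. A theorem of strong conceptual completeness specifies some extra structure on the points, and shows that the functors which respect this structure are exactly the definable ones. The first such theorem is due to Makkai \cite{Makkai}, who used ultraproducts to recover a pretopos from its models.

Lurie gave this result a topological form. For a topos $E$ and a Stone space $S$, put
\[\Pt(E)(S)=\Geom(\Sh(S),E).\]
This is the category of continuous families of points of $E$ indexed by $S$. As $S$ varies we get the \emph{condensed category of points} $\Pt(E)$. We write $\Cont$ for the category of morphisms between two condensed categories, and call these morphisms continuous functors.

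\begin{theorem*}[Lurie {\cite[2.3.4, 4.3.3, 4.3.4]{Lurie}}]
For coherent toposes $E$ and $E'$, the functor $\Geom(E,E')\to\Cont(\Pt(E),\Pt(E'))$ is an equivalence.
\end{theorem*}

Condensed categories of points are now also used in algebraic geometry, through exodromy; see \cite{BGH,Haine,MairYe}. They are defined for every topos, so one would like to know how far beyond the coherent case Lurie's theorem reaches.

Hamad \cite{Hamad}, Saadia \cite{Saadia}, and van Gool, Marqu\`es and Tarantino \cite{GMT} have reconstructed every topos with enough points, but from a richer structure. In the formulation of \cite{Hamad}, this structure records families indexed by arbitrary topological spaces. The essential test spaces are the spaces $I\cup\{\mu\}$, where $I$ is discrete and $\mu$ is an ultrafilter converging to the added point. These are not compact, and in that generality they cannot be dispensed with. If $\mu$ is non-principal, all compact subsets of $I\cup\{\mu\}$ are finite, so the condensed category of points does not distinguish this space from a discrete one.

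That example cannot be described by a countable theory. The classifying toposes of countable geometric theories are called \emph{separable}. They are the other classical family of toposes known to have enough points \cite{MR}, and they include the sheaves on any Polish space and the theories of torsion groups, finitely generated rings and connected graphs. For them the results above leave the following open.

\begin{question*}
Does Lurie's theorem hold for separable toposes? Is a countable geometric theory at least determined, up to Morita equivalence, by its condensed category of models?
\end{question*}

The goal of this paper is to answer both questions. The relevant hypothesis is
\begin{equation}\tag{$*$}
\mathfrak b>\aleph_1\quad\text{and}\quad{\lim}^1\mathbf A=0 .
\end{equation}
Here $\mathfrak b$ is the bounding number and $\mathbf A$ is the inverse system of Marde\v si\'c and Prasolov; both are recalled in Section~\ref{hyp}. The statement $(*)$ follows from Todorcevic's Open Colouring Axiom (OCA), and fails under the continuum hypothesis.

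Our sharpest result concerns countable models. Let $\pt(E)$ be the light version of $\Pt(E)$, in which $S$ is metrisable and the families are second countable, and let $\set$ be the corresponding category of countable sets. Let $E_\omega$ consist of the objects of $E$ for which every cover has a countable subcover. Let $\Geom_\omega$ consist of the geometric morphisms whose inverse images preserve such objects. In logical terms, these are the interpretations by countable formulas.

\begin{maintheorem}\label{A}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The statement $(*)$.
\item For every separable topos $E$, evaluation $E_\omega\to\Cont(\pt(E),\set)$ is an equivalence.
\item For all separable $E,E'$, the functor $\Geom_\omega(E,E')\to\Cont(\pt(E),\pt(E'))$ is an equivalence.
\end{enumerate}
\end{maintheorem}

The P-ideal dichotomy (PID) lets us remove all restrictions of size.

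\begin{maintheorem}\label{B}
Assume $(*)$ and PID; both follow from the Proper Forcing Axiom. Then for all separable $E,E'$, the functor $\Geom(E,E')\to\Cont(\Pt(E),\Pt(E'))$ is an equivalence. This conclusion is false whenever $(*)$ is false.
\end{maintheorem}

When $(*)$ fails, more can go wrong than the existence of undefinable functors.

\begin{maintheorem}\label{C}
Consider the statement: separable toposes with equivalent condensed categories of points are equivalent. It follows from $(*)$, and it is false if the dominating number $\mathfrak d$ equals $\aleph_1$. Hence, if ZFC is consistent, it is independent of ZFC.
\end{maintheorem}

Finally, some of Lurie's theorem survives without any hypothesis.

\begin{maintheorem}\label{D}
For separable $E,E'$, the functor $\Geom(E,E')\to\Cont(\Pt(E),\Pt(E'))$ is fully faithful. If $f\colon E\to E'$ is a geometric morphism and $\Pt(f)$ is an equivalence, then $f$ is an equivalence.
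\end{maintheorem}

\begin{note*}
Theorems~\ref{A}, \ref{C} and \ref{D} involve no large cardinals. The hypothesis of Theorem~\ref{B} is consistent relative to a supercompact cardinal, and we do not determine the exact strength of its conclusion.
\end{note*}

\begin{note*}
The link between condensed mathematics and the derived limits of $\mathbf A$ was found by Clausen and Scholze and developed by Bergfalk and Lambie-Hanson \cite{BLH}, for Ext groups of condensed abelian groups. Chen \cite{Chen} proved strong conceptual completeness for countable theories in $L_{\omega_1\omega}$, using a Borel structure on the groupoid of countable models. A continuous functor in our sense is not assumed to be Borel or otherwise definable, which is why set theory enters.
\end{note*}

\subsection{Structure of the paper and methodology}

Section~\ref{defs} fixes the definitions. It includes the notion of a $k$-sheaf on a space, which is a compatible system of sheaves on the compact subsets. A $k$-sheaf is \emph{effective} if it comes from a sheaf. In Section~\ref{generic} we construct a family $G$ of models over a zero-dimensional Polish space $X$, from which every countable family is pulled back. A continuous set-valued functor $F$ cannot be applied to $G$ directly, since $X$ need not be compact. It only yields a $k$-sheaf $F(G)$.

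The positive results then rest on three theorems. The first (Theorem~\ref{criterion}) contains the logic, and is proved in ZFC.

\begin{theorem*}
A continuous set-valued functor $F$ on $\pt(E)$ is evaluation at an object of $E$ if and only if $F(G)$ is effective.
\end{theorem*}

We follow Makkai's plan \cite{Makkai,MR}: evaluation is shown to be conservative, surjective on subobjects, and covering. As in \cite{Hamad}, we test functors on families over spaces with one limit point, which here are convergent sequences.

The second theorem (Theorem~\ref{extension}) is a L\"owenheim--Skolem argument.

\begin{theorem*}
A continuous set-valued functor on $\Pt(E)$ is evaluation at an object as soon as its restriction to $\pt(E)$ is.
\end{theorem*}

The third (Theorem~\ref{descent} and Proposition~\ref{examples}) contains the set theory.

\begin{theorem*}
The statement $(*)$ holds if and only if every countable $k$-sheaf on a zero-dimensional Polish space is effective. Under $(*)$ and PID, every $k$-sheaf on such a space is effective.
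\end{theorem*}

Section~\ref{main} deduces the main theorems. The two theories in Theorem~\ref{C} are a trivial and a non-trivial gerbe, over a Polish space which has non-zero $H^2$ although its compact subsets are all zero-dimensional. Two auxiliary constructions are placed in the appendices.

\section{Condensed categories of points}\label{defs}

\subsection{Separable toposes}

\begin{definition}
A topos is \emph{separable} if it is equivalent to $\Sh(C,J)$, where $C$ is a countable category with finite limits and $J$ is generated by a countable set $\Sigma$ of families $(d_i\to d)_i$.
\end{definition}

Equivalently, it classifies a geometric theory with countably many symbols and axioms, and countable disjunctions. We fix such a topos $E$ with its presentation $(C,\Sigma)$. We use the same letter for an object of $C$ and for the associated sheaf.

A \emph{model} is a left exact functor $M\colon C\to\mathsf{Set}$ which makes every family in $\Sigma$ jointly surjective. Models are the points of $E$, and we write $M(A)$ for the stalk of $A\in E$. This set is functorial in $M$ and commutes with filtered colimits of models. By closing under witnesses, any subset of a model, of cardinality $\kappa$, lies in a submodel of cardinality at most $\kappa+\aleph_0$. So every model is the directed union of its countable submodels. A separable topos has enough points \cite[Theorem 6.2.4]{MR}, and it follows that \emph{the countable models are jointly conservative}.

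An object of $E$ is \emph{countable} if every cover of it has a countable subcover. A subobject of $c\in C$ is a union of images of arrows of $C$, so $c$ is countable. Therefore an object is countable exactly when it is covered by countably many objects of $C$. The full subcategory $E_\omega$ of countable objects is closed under subobjects and finite products.

\subsection{Families and continuous functors}

We regard sheaves on a space $S$ as \'etale spaces. A geometric morphism $\Sh(S)\to E$ is then a \emph{family} $P$ over $S$. It consists of models $P_s$ for $s\in S$, together with an \'etale topology on each $P(c)=\coprod_sP_s(c)$, such that arrows of $C$ act continuously. A morphism of families is a collection of homomorphisms $P_s\to Q_s$ which is continuous on each $P(c)$. We write $P(A)$ for the inverse image of $A\in E$. The pullback along $\gamma\colon T\to S$ has fibres $(\gamma^*P)_t=P_{\gamma(t)}$.

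A family over a metrisable Stone space is \emph{countable} if every $P(c)$ is second countable. An equivalent condition is that each $P(c)$ has countably many sections over each clopen set. Another is that $P(A)$ is second countable for all $A\in E_\omega$, so the notion does not depend on the site.

\begin{definition}
$\Pt(E)$ is the pseudofunctor sending a Stone space to the category of families over it. $\pt(E)$ is the pseudofunctor sending a metrisable Stone space to the category of countable families over it. \emph{Continuous functors} are pseudonatural transformations, and their morphisms are modifications.
\end{definition}

When $E$ is the classifying topos of the theory of objects, we write $\SET$ and $\set$. Thus $\SET(S)=\Sh(S)$, and $\set(S)$ consists of the second countable sheaves. In $\Cont(\pt(E),\SET)$ it is understood that $\SET$ is restricted to metrisable spaces.

A continuous functor $F$ comes with isomorphisms $F(P)_s\cong F(P_s)$, which we use to identify the two sides. So $F$ is a functor on models, together with a structure of family on $(F(P_s))_s$ for each family $P$ in its domain. These structures are compatible with pullback, and morphisms of families induce continuous maps. A morphism of continuous functors is a natural transformation on models which is continuous on each family.

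In $\Cont(\pt(E),\SET)$, finite limits and all small colimits are computed at each model, and a morphism is invertible if it is bijective at each model. A subobject of $F$ is a subfunctor $H$ such that $H(P)$ is open in $F(P)$ for every countable family $P$. The functor
\[\ev\colon E\to\Cont(\pt(E),\SET),\qquad \ev_A(M)=M(A),\]
preserves finite limits and small colimits, and is conservative. We also write $\ev_A$ for the functor on $\Pt(E)$ given by the same formula.

\begin{lemma}\label{restrict}
Every equivalence $\Pt(E)\simeq\Pt(E')$, with $E$ and $E'$ separable, restricts to an equivalence $\pt(E)\simeq\pt(E')$.
\end{lemma}

\begin{proof}
Let $S$ be a metrisable Stone space. By taking sections, a family over $S$ becomes a functor to $\mathsf{Set}$ on the countable category $\mathrm{Clop}(S)^{op}\times C$. The conditions on this functor are that it turns finite partitions into products, that it is left exact on $C$, and that sections lift along each family in $\Sigma$ after passing to a finite partition. These conditions are stable under filtered colimits, so countable families are $\aleph_1$-presentable in $\Pt(E)(S)$. By closing under witnesses, every family is the $\aleph_1$-directed union of its countable subfamilies. Hence the countable families are exactly the $\aleph_1$-presentable objects, and any equivalence preserves them.
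\end{proof}

\subsection{$k$-sheaves}

\begin{definition}
A \emph{$k$-sheaf} $F$ on a metrisable space $Y$ consists of sets $F_y$ for $y\in Y$, and an \'etale topology on $F|K=\coprod_{y\in K}F_y$ for each compact $K\subseteq Y$, compatibly with restriction. It is \emph{countable} if each $F|K$ is second countable. A section over a subset of $Y$ is \emph{$k$-continuous} if it is continuous on each compact subset of its domain. We call $F$ \emph{effective} if every element of $F$ lies on a $k$-continuous section whose domain is open in $Y$.
\end{definition}

We will use the fact that a subset of a metrisable space is open if its intersection with each compact set is relatively open. It implies that two $k$-continuous sections over an open set agree on an open set. So the effective $k$-sheaves are exactly those obtained by restricting a sheaf on $Y$.

\section{The generic family of countable models}\label{generic}

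The construction in this section puts parameters into the usual way of producing points of a separable topos \cite[Chapter 6]{MR}.

A \emph{path} is a sequence $x=(c_0\leftarrow c_1\leftarrow\cdots)$ of arrows of $C$ with $c_0=1$. Paths form a closed subset of $\mathrm{Mor}(C)^\omega$, where $\mathrm{Mor}(C)$ is discrete. Each path defines a left exact functor
\[M_x=\colim_nC(c_n,-).\]
This functor is a model if and only if, for every $(d_i\to d)_i\in\Sigma$ and every $u\colon c_n\to d$, there is $m\geq n$ such that $c_m\to c_n\to d$ factors through some $d_i$. This is a $G_\delta$ condition. The paths satisfying it therefore form a zero-dimensional Polish space $X$.

For a finite path $t$ with last object $c_t$, let $[t]$ be the clopen set of its extensions in $X$. For $x\in[t]$, let $g_t(x)\in M_x(c_t)$ be the class of the identity. We write $x|n$ for the initial segment of $x$ ending at $c_n$.

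Consider the sections $x\mapsto u(g_t(x))$ over $[t]$, for $u\colon c_t\to c$. They pass through every element of $\coprod_xM_x(c)$, and any two of them agree on an open set. They therefore define a second countable \'etale topology on this set. We obtain a family $G$ over $X$ with $G_x=M_x$. For compact $K\subseteq X$, the restriction $G|K$ belongs to $\pt(E)(K)$. Hence each $F\in\Cont(\pt(E),\SET)$ gives a $k$-sheaf $F(G)$ on $X$, which is countable if $F$ takes values in $\set$.

\begin{lemma}\label{lift}
Let $P$ be a family over a Stone space $S$, let $t$ be a finite path, and let $p$ be a continuous section of $P(c_t)$ over $S$. There are a continuous map $\gamma\colon S\to[t]$ and a morphism $\varphi\colon\gamma^*G\to P$ with $\varphi(g_t(\gamma(s)))=p(s)$ for all $s$. If $S$ is metrisable and $P$ is countable, $\varphi$ can be chosen invertible.
\end{lemma}

\begin{proof}
We build successively finer finite partitions of $S$ into non-empty clopen pieces. Each piece $V$ carries a finite path $t_V$, with last object $c_V$, and a continuous section $p_V$ of $P(c_V)$ over $V$. We start from $S$, $t$ and $p$. When a piece $V$ is replaced by smaller pieces, their paths extend $t_V$ by one arrow, which sends their sections to the restrictions of $p_V$.

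Each step performs one task of the following kinds, and appends an identity arrow on the pieces that the task does not concern. Below, $V$ is a piece from an earlier stage and $V'$ is a current piece. If $V'\subseteq V$, arrows out of $c_V$ are also regarded as arrows out of $c_{V'}$.
\begin{enumerate}[label=(\roman*)]
\item Given $u\colon c_V\to d$ and $(d_i\to d)_i\in\Sigma$, use compactness to split each $V'\subseteq V$ into finitely many clopen sets, over each of which $u(p_V)$ lifts to some $P(d_i)$. On such a set append $c_{V'}\times_dd_i\to c_{V'}$, with the section given by $p_{V'}$ and the lift.
\item Given a section $q$ of $P(d)$ over a clopen set $W$, refine so that $W$ is a union of pieces. Inside $W$ append $c_{V'}\times d\to c_{V'}$, with the section $(p_{V'},q)$.
\item Given $u,v\colon c_V\to d$ and a clopen set $W\subseteq V$ on which $u(p_V)=v(p_V)$, refine so that $W$ is a union of pieces. Inside $W$ append the equaliser of $u,v\colon c_{V'}\to d$, to which $p_{V'}$ lifts.
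\end{enumerate}
Each stage creates countably many tasks of kind (i), so we can schedule them all. If $S$ is metrisable and $P$ is countable, the same is true of kinds (ii) and (iii), and we schedule these too.

Let $\gamma(s)$ be the union of the paths on the pieces containing $s$. The map $\gamma$ is continuous, and takes values in $X$ by (i). The formula $\varphi(u(g_{t_V}(\gamma(s))))=u(p_V(s))$ defines a morphism of families. The tasks (ii) make it surjective, and the tasks (iii) make it injective.
\end{proof}

In particular, take a countable model $N$ and $e\in N(c_t)$. Then $(N,e)$ is isomorphic to $(M_y,g_t(y))$ for some $y\in[t]$.

\section{Definable functors}

Everything in this section is proved in ZFC. We begin with a standard observation.

\begin{lemma}\label{formal}
Let $\Phi$ be a conservative functor from a topos to a category with finite limits and colimits. Suppose that $\Phi$ preserves finite limits and colimits, and that every subobject of each $\Phi A$ comes from a subobject of $A$. Then $\Phi$ is fully faithful. If $\Phi B\to F$ is the coequaliser of its kernel pair, then $F$ is in the essential image of $\Phi$.
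\end{lemma}

\begin{proof}
Faithfulness follows by considering equalisers. The graph of a map $\Phi A\to\Phi B$ is $\Phi R$ for some $R\subseteq A\times B$, and $R\to A$ is invertible by conservativity. This gives fullness. For the last assertion, the kernel pair is $\Phi R$ for some $R\subseteq B\times B$, and $F$ is the image under $\Phi$ of the coequaliser of $R\rightrightarrows B$.
\end{proof}

\subsection{Subobjects}

\begin{proposition}\label{sub}
Every subobject of $\ev_A$ in $\Cont(\pt(E),\SET)$ comes from a subobject of $A$. Consequently $\ev$ is fully faithful.
\end{proposition}

\begin{proof}
First let $A=c\in C$ and $H\subseteq\ev_c$. Take a countable model $M$ and $m\in H(M)$, and put $t=(1\leftarrow c)$. By Lemma~\ref{lift} we may assume that $M=M_x$ and $m=g_t(x)$.

The set $\{y\in[t]:g_t(y)\in H(M_y)\}$ meets each compact subset of $X$ in a relatively open set. So it is open, and contains $[x|n]$ for some $n\geq1$. Let $u\colon c_n\to c$ be the composite along $x$. By Lemma~\ref{lift}, $u(e)\in H(N)$ for every countable model $N$ and every $e\in N(c_n)$. Thus the image of $u$ is a subobject of $c$ whose evaluation is contained in $H$ and contains $m$. The union of all these subobjects evaluates to $H$.

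For general $A$, pull $H$ back along every map $c\to A$, apply the first case, and take the union of the images in $A$. Full faithfulness follows from Lemma~\ref{formal}.
\end{proof}

\subsection{A criterion for definability}

\begin{theorem}\label{criterion}
A functor $F\in\Cont(\pt(E),\SET)$ is isomorphic to some $\ev_A$ if and only if the $k$-sheaf $F(G)$ is effective.
\end{theorem}

\begin{proof}
The condition is necessary because $G(A)$ is a sheaf on $X$. Conversely, suppose that $F(G)$ is effective. Fix $x\in X$ and $a\in F(M_x)$, and choose a $k$-continuous section $\sigma$ of $F(G)$ over some $[x|k]$, with $\sigma(x)=a$.

\begin{claim*}
There is $n\geq k$ such that, for $t=x|n$, the following holds. If $y,z\in[t]$ and $h\colon M_y\to M_z$ is a homomorphism with $h(g_t(y))=g_t(z)$, then $F(h)(\sigma(y))=\sigma(z)$.
\end{claim*}

Suppose not, and choose a counterexample $y_n,z_n,h_n$ for each $n\geq k$. Put $y_\infty=z_\infty=x$ and $h_\infty=\mathrm{id}$. Then $y$ and $z$ are continuous maps to $X$ from the convergent sequence $\{k,k+1,\dots,\infty\}$. For $n\geq j$ and any arrow $u$ out of $c_j$, we have
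\[h_n(u(g_{x|j}(y_n)))=u(g_{x|j}(z_n)).\]
So $h$ is continuous over $\infty$, and is a morphism of families $y^*G\to z^*G$. It follows that $n\mapsto F(h_n)(\sigma(y_n))$ and $n\mapsto\sigma(z_n)$ are both continuous sections of $F(z^*G)$. They agree at $\infty$, hence for all large $n$. This contradiction proves the claim.

Take $t$ as in the claim. For a countable model $N$ and $e\in N(c_t)$, choose an isomorphism $i\colon(M_y,g_t(y))\to(N,e)$ with $y\in[t]$, and put
\[\eta_N(e)=F(i)(\sigma(y)).\]
By the claim, this is independent of the choices and natural in $N$.

To check continuity, let $P$ be a countable family and $p$ a continuous section of $P(c_t)$ over a clopen set $V$. By Lemma~\ref{lift} we may assume that $P|V=\gamma^*G$ and $p=g_t\circ\gamma$, where $\gamma\colon V\to[t]$. Then $\eta\circ p=\sigma\circ\gamma$. This is continuous because $\gamma(V)$ is compact. So $\eta\colon\ev_{c_t}\to F$ is a morphism of continuous functors, and its image contains $a$.

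Taking the coproduct over all pairs $(x,a)$ gives a morphism $\ev_B\to F$ which is surjective at every countable model. Now apply Proposition~\ref{sub} and Lemma~\ref{formal}.
\end{proof}

\subsection{Uncountable models and arbitrary Stone spaces}

The next lemma is an analogue of the preservation of filtered colimits by left ultrafunctors \cite[\S5.3]{Lurie}.

\begin{lemma}\label{LS}
Let $F\in\Cont(\Pt(E),\SET)$ and let $M$ be a model. Then $F(M)=\colim_NF(N)$, where $N$ ranges over the countable submodels of $M$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a limit ordinal and let $(M_\alpha)_{\alpha\leq\lambda}$ be a continuous increasing chain of submodels of $M_\lambda$. We first show that $F(M_\lambda)=\colim_{\alpha<\lambda}F(M_\alpha)$.

An element first appears in the chain at $0$ or at a successor. So the $M_\alpha$ form an open subfamily $P$ of the constant family $M_\lambda$ over the Stone space $[0,\lambda]$. The inclusion induces a continuous map from $F(P)$ to the constant sheaf $F(M_\lambda)$. An element $a\in F(M_\lambda)$ extends to a section of $F(P)$ near $\lambda$, whose image in the constant sheaf equals $a$ near $\lambda$. So $a$ comes from some $F(M_\alpha)$ with $\alpha<\lambda$.

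Next let $b,b'\in F(M_\beta)$ have the same image in $F(M_\lambda)$. Over $[\beta,\lambda]$ the constant family $M_\beta$ maps to $P$, so $b$ and $b'$ give two continuous sections of $F(P)$ there. They agree at $\lambda$, hence at some $\alpha<\lambda$. This proves the assertion about chains.

An uncountable model is the union of a continuous chain of submodels of smaller cardinality, which may start at any given countable submodel. The lemma follows by induction on the cardinality of $M$.
\end{proof}

\begin{theorem}\label{extension}
Let $F\in\Cont(\Pt(E),\SET)$ and $A\in E$. Every morphism $\theta\colon\ev_A\to F$ defined on $\pt(E)$ extends uniquely to $\Pt(E)$. If $\theta$ is invertible, so is its extension.
\end{theorem}

\begin{proof}
By Lemma~\ref{LS}, $\theta$ extends uniquely to a natural transformation on all models, which is invertible if $\theta$ is. It remains to show that it is continuous on a family $P$ over an arbitrary Stone space.

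The sheaf $P(A)$ is covered by sections $w(p)$, where $w\colon c\to A$ and $p$ is a section of $P(c)$ over a clopen set $V$. Apply Lemma~\ref{lift} to $p$ and $t=(1\leftarrow c)$, obtaining $\gamma$ and $\varphi$. By naturality,
\[\theta(w(p(s)))=F(\varphi_s)\bigl(\theta(w(g_t(\gamma(s))))\bigr).\]
The set $K=\gamma(V)$ is a metrisable Stone space, and $\theta$ is continuous on the countable family $G|K$. Hence the right-hand side is continuous in $s$.
\end{proof}

\section{Descent along compact subsets}

\subsection{The set-theoretic hypotheses}\label{hyp}

The number $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination. The number $\mathfrak d$ is the least size of a cofinal subset of $\omega^\omega$, for either eventual or pointwise domination.

For $f\in\omega^\omega$ let $I_f=\{(n,j):j\leq f(n)\}$. The set of pairs with first coordinate $n$ is the $n$-th \emph{column}. A family of functions $\phi_f\colon I_f\to H$, indexed by $f\in\omega^\omega$, is \emph{coherent} if $\phi_f$ and $\phi_g$ always differ at only finitely many points of $I_f\cap I_g$. It is \emph{trivial} if some $\psi\colon\omega^2\to H$ differs from each $\phi_f$ at only finitely many points of $I_f$.

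The system $\mathbf A$ consists of the groups $\mathbb Z^{(I_f)}$ with the restriction maps. We have $\lim^1\mathbf A=0$ if and only if every coherent family with values in a countable set is trivial \cite{MP,DSV}, and we only use this form of the condition. It implies the same for values in any set (Lemma~\ref{alphabet}).

Todorcevic's axiom OCA is consistent relative to ZFC, and implies both $\mathfrak b>\aleph_1$ and $\lim^1\mathbf A=0$ \cite{Tod89}.

Let $\mathcal I$ be an ideal of countable subsets of a set $D$, containing all finite sets. It is a \emph{P-ideal} if, for any $A_0,A_1,\ldots\in\mathcal I$, there is $A\in\mathcal I$ with every $A_k\setminus A$ finite. PID is the assertion that every P-ideal satisfies one of the following: either $D$ has an uncountable subset all of whose countable subsets lie in $\mathcal I$, or $D$ is a countable union of sets which contain no infinite member of $\mathcal I$. The Proper Forcing Axiom implies OCA and PID \cite{Tod89,Tod00}.

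\subsection{The descent theorem}

\begin{theorem}\label{descent}
Assume $(*)$, and let $F$ be a $k$-sheaf on a zero-dimensional Polish space $Y$. If $F$ is countable, or if PID holds, then $F$ is effective.
\end{theorem}

The proof has two stages. The vanishing of $\lim^1\mathbf A$ handles countably many compact sets at a time, and the results are then glued. In the countable case, the gluing adapts Kurepa's argument that tall narrow trees have cofinal branches. Under PID, it adapts the standard argument on subadditive colourings; see \cite{Tod00,Viale}.

\begin{proof}
We may assume that $Y$ is closed in $\omega^\omega$. Fix $x\in Y$ and $a\in F_x$. Let $U_n$ be the set of points of $Y$ which agree with $x$ in the first $n$ coordinates, and put $R_n=U_n\setminus U_{n+1}$.

The compact sets containing $x$ are exactly the sets $L=\{x\}\cup\bigcup_nK_n$ with each $K_n\subseteq R_n$ compact. For each such $L$, choose a continuous section $\sigma_L$ of $F|L$ through $a$, defined on $L\cap U_m$ for some $m$. Any two of these sections agree near $x$ on their common domain.

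Let $D$ be the set of increasing sequences $Z=(Z_j)_{j\in\omega}$ of compact subsets of $Y$. Write $Z\leq W$ if every term of $Z$ is contained in a term of $W$.

\emph{Any $\aleph_1$ elements of $D$ have an upper bound.} Indeed, each compact set is pointwise bounded by some $f\in\omega^\omega$. Since $\mathfrak b>\aleph_1$, a single $g$ eventually dominates the bounds of all the terms involved. The sets $W_j=\{y\in Y:y(n)\leq\max(g(n),j)\text{ for all }n\}$ then give an upper bound. In particular, whenever a cofinal subset of $D$ is a countable union, one of the parts is cofinal.

Write $\Gamma(K)$ for the set of continuous sections of $F|K$, and put
\[\Gamma_n(Z)=\lim_j\Gamma(Z_j\cap R_n).\]
For $Z\leq W$ there is a restriction map $\Gamma_n(W)\to\Gamma_n(Z)$.

\paragraph{Step 1: countably many compact sets.}
Fix $Z\in D$. We find $N(Z)$ and elements $s_n^Z\in\Gamma_n(Z)$, for $n\geq N(Z)$, with the following property.
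\begin{equation}\label{germ}
\parbox{0.85\textwidth}{If $L=\{x\}\cup\bigcup_nK_n$ and each $K_n$ is contained in a term of $Z$, then $\sigma_L$ and $s_n^Z$ agree on $K_n$ for all large $n$.}
\end{equation}
For $f\in\omega^\omega$ put $L_f=\{x\}\cup\bigcup_n(Z_{f(n)}\cap R_n)$. For $(n,j)\in I_f$, let $\phi_f(n,j)$ be the restriction of $\sigma_{L_f}$ to $Z_j\cap R_n$. In the finitely many columns where this may be undefined, use a dummy value. The family $(\phi_f)$ is coherent, so by Lemma~\ref{alphabet} it has a trivialisation $\psi$.

If $(\psi(n,j))_j$ is not an element of $\Gamma_n(Z)$, then a finite initial segment already fails to be a compatible sequence of sections. Suppose this happened for infinitely many $n$, and choose $f$ so that $I_f$ contains these segments. Then $\psi$ would differ from $\phi_f$ in infinitely many columns, which is impossible. So $s_n^Z=(\psi(n,j))_j$ lies in $\Gamma_n(Z)$ for all large $n$. Property \eqref{germ} holds for each $L_f$, and every $L$ in \eqref{germ} is contained in some $L_f$.

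If $Z\leq W$, then $s_n^W$ restricts to $s_n^Z$ for all large $n$. Otherwise, for infinitely many $n$, choose a set $K_n=Z_j\cap R_n$ on which they differ, and take $K_n=\varnothing$ for the other $n$. This contradicts \eqref{germ}, applied to both $Z$ and $W$.

Let $d(Z,W)$ be the least $N\geq N(Z),N(W)$ such that $s_n^W$ restricts to $s_n^Z$ for all $n\geq N$. For $Z\leq W\leq V$ we have
\begin{equation}\label{subadd}
d(Z,V)\leq\max(d(Z,W),d(W,V)),\qquad d(Z,W)\leq\max(d(Z,V),d(W,V)).
\end{equation}

\paragraph{Step 2: what remains to be found.}
It is enough to find one $N$, and elements $t_n^Z\in\Gamma_n(Z)$ for all $n\geq N$ and $Z\in D$, such that
\begin{equation}\label{goal}
\parbox{0.85\textwidth}{the $t_n^Z$ are compatible with restriction, and for each $Z$ we have $t_n^Z=s_n^Z$ for all large $n$.}
\end{equation}
Given these, for each $n\geq N$ the $t_n^Z$ combine into a $k$-continuous section over $R_n$. Together with $x\mapsto a$, they define a section $\sigma$ over $U_N$. Let $L\subseteq U_N$ be a compact set containing $x$. Then $\sigma$ is continuous on each of the relatively open sets $L\cap R_n$. It agrees with $\sigma_L$ near $x$, by \eqref{germ} and \eqref{goal} for the constant sequence $L$. So $\sigma$ is a $k$-continuous section through $a$ with open domain.

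\paragraph{Step 3: gluing when $F$ is countable.}
Each $\Gamma(K)$ is now countable, since the image of a section is compact and open in a second countable space. Topologise $\Gamma_n(W)$ as a subspace of a countable product of countable discrete sets. It is second countable and Hausdorff, and the restriction maps are continuous.

Fix $n$. We claim that there is $Z^n\in D$ such that every $Z\geq Z^n$ admits $W\geq Z$ with this property: two elements of $\Gamma_n(W)$ which agree on $Z^n$ also agree on $Z$.

If not, we can build an increasing sequence $(Z^{(\xi)})_{\xi<\omega_1}$ such that, for every $W\geq Z^{(\xi+1)}$, two elements of $\Gamma_n(W)$ agree on $Z^{(\xi)}$ but not on $Z^{(\xi+1)}$. Let $W$ bound the whole sequence. The relations of agreeing on $Z^{(\xi)}$ form a strictly decreasing $\omega_1$-sequence of closed subsets of $\Gamma_n(W)^2$. This is impossible in a second countable space, and the claim follows.

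Let $Z^*$ bound all the $Z^n$. Given $Z\in D$, apply the claim for each $n$ to an upper bound of $Z$ and $Z^*$, and bound the results. We get $W(Z)\geq Z,Z^*$ such that, for every $n$, two elements of $\Gamma_n(W(Z))$ which agree on $Z^*$ agree on $Z$.

Choose $N$ so that $T=\{V\geq Z^*:d(Z^*,V)\leq N\}$ is cofinal. For $n\geq N$, let $t_n^Z$ be the restriction to $Z$ of $s_n^V$, for any $V\in T$ above $W(Z)$. Two choices of $V$ give elements of $\Gamma_n(W(Z))$ which both restrict to $s_n^{Z^*}$, so they give the same $t_n^Z$. Compatibility follows by using one $V$ for two given elements of $D$. Finally $t_n^Z=s_n^Z$ for $n\geq\max(N,d(Z,V))$. This proves \eqref{goal}.

\paragraph{Step 4: gluing under PID.}
Let $\mathcal I$ consist of the countable sets $A\subseteq D$ such that $d(-,W)$ is finite-to-one on $A$, where $W$ is an upper bound of $A$. By \eqref{subadd} we have $|d(Z,W)-d(Z,V)|\leq d(W,V)$ for $Z\leq W\leq V$, so the condition does not depend on $W$. Given $A_0,A_1,\ldots\in\mathcal I$, let $W$ bound them all. The set $\bigcup_k\{Z\in A_k:d(Z,W)\geq k\}$ lies in $\mathcal I$ and contains all but finitely many elements of each $A_k$. Hence $\mathcal I$ is a P-ideal.

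A subset of $D$ of size $\aleph_1$ has an upper bound $W$, and $d(-,W)$ is constant on an infinite part of it. So the first alternative of PID fails. By the second, there is a cofinal $S\subseteq D$ which contains no infinite member of $\mathcal I$. For each $W$, the function $d(-,W)$ is therefore bounded on $\{Z\in S:Z\leq W\}$. A single bound $N$ works for a cofinal set of $W$.

Any $Z,Z'\in S$ lie below one such $W$. So for $n\geq N$, the elements $s_n^Z$ and $s_n^{Z'}$ are both defined and are both restrictions of $s_n^W$. For an arbitrary element of $D$, define $t_n$ by restricting $s_n^Z$ from any $Z\in S$ above it. This is well defined and satisfies \eqref{goal}.
\end{proof}

\subsection{Examples of $k$-sheaves which are not effective}

\begin{proposition}\label{examples}
If $(*)$ fails, some closed subspace of $\omega^\omega$ carries a countable $k$-sheaf which is not effective.
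\end{proposition}

\begin{proof}
Suppose first that $(\phi_f\colon I_f\to\omega)$ is a non-trivial coherent family. Let $Y=\omega^2\cup\{\infty\}$, where the points of $\omega^2$ are isolated and the basic neighbourhoods of $\infty$ omit finitely many columns. This space is homeomorphic to a closed subspace of $\omega^\omega$. The sets $Y_f=I_f\cup\{\infty\}$ are compact, and every compact subset lies in one of them.

Put $F_\infty=\{a\}$ and $F_{(n,j)}=\omega$. Give $F|Y_f$ the \'etale topology in which $\phi_f$, extended by $\infty\mapsto a$, is a continuous section. By coherence these topologies agree on overlaps, so they define a countable $k$-sheaf. A $k$-continuous section near $\infty$ would trivialise $(\phi_f)$. Hence $F$ is not effective.

Suppose next that $\mathfrak b=\aleph_1$, and let $Y=\omega^\omega$. Choose an unbounded set $B=\{b_\xi:\xi<\omega_1\}$ which is strictly increasing under eventual domination. Every compact set contains only countably many points of $B$. Choose injections $e_\alpha\colon\alpha\to\omega$, for $\alpha<\omega_1$, any two of which differ at finitely many points of their common domain. These exist by the usual construction of an Aronszajn tree \cite[II.5.9]{Kunen}.

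Put $F_y=\omega$ for $y\in B$, and $F_y=\{0\}$ otherwise. For compact $K$, choose $\alpha$ with $K\cap B\subseteq\{b_\xi:\xi<\alpha\}$. Call a section over $K$ \emph{admissible} if its value at $b_\xi$ is $e_\alpha(\xi)$ for all but finitely many $b_\xi\in K$. This does not depend on $\alpha$. There are countably many admissible sections, they pass through every element, and any two agree on a cofinite, hence open, set. So they define a second countable \'etale topology on $F|K$, compatibly with restriction. By compactness, every continuous section over $K$ is admissible.

Suppose that $F$ is effective. Since $Y$ is Lindel\"of, there is a $k$-continuous section $\sigma$ over an open set $U$ with $U\cap B$ uncountable. Then $\sigma$ is constant on an uncountable subset of $U\cap B$. That subset contains an infinite compact set $K$, namely a convergent sequence with its limit. But a constant section over $K$ is not admissible, because $e_\alpha$ is injective.
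\end{proof}

\section{Conceptual completeness of countable geometric logic}\label{main}

We use one standard fact about a Polish space $Y$: its frame of open sets is countably presented \cite{Heckmann}, so $\Sh(Y)$ is separable. A family of its models over $S$ is a continuous map $S\to Y$, and the only morphisms of families are identities.

\subsection{Continuous functors and geometric morphisms}

\begin{lemma}\label{small}
Assume $\mathfrak b>\aleph_1$. If $\ev_A$ takes countable families to second countable sheaves, then $A$ is countable.
\end{lemma}

\begin{proof}
Suppose that $A$ is not countable. Choose maps $w_\xi\colon d_\xi\to A$ from objects of $C$, for $\xi<\omega_1$, such that the image of $w_\xi$ is not contained in the union of the earlier images. By conservativity this non-containment holds at some model $M_{x_\xi}$. Since $\mathfrak b>\aleph_1$, the points $x_\xi$ lie in a $\sigma$-compact subset of $X$, so one compact $K$ contains $x_\xi$ for uncountably many $\xi$. The images of the $w_\xi$ in $(G|K)(A)$ are open, and no countable subfamily has the same union. This contradicts second countability.
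\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a)$\Rightarrow$(b). Evaluation is fully faithful by Proposition~\ref{sub}. Let $F\in\Cont(\pt(E),\set)$. The $k$-sheaf $F(G)$ is countable, so it is effective by Theorem~\ref{descent}. By Theorem~\ref{criterion} we have $F\cong\ev_A$, and $A$ is countable by Lemma~\ref{small}.

(b)$\Rightarrow$(c). Let $(C',\Sigma')$ present $E'$. A continuous functor $\pt(E)\to\pt(E')$ is the same as a functor $C'\to\Cont(\pt(E),\set)$ whose value at each countable model of $E$ is a model of $E'$. By (b), it is the same as a functor $C'\to E_\omega$ with this property. Countable models are jointly conservative, so the property says that the functor is left exact and sends the families in $\Sigma'$ to covers. Such functors are the objects of $\Geom_\omega(E,E')$. These identifications also apply to morphisms.

(c)$\Rightarrow$(b). Take for $E'$ the classifying topos of the theory of objects.

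(b)$\Rightarrow$(a). Suppose that $(*)$ fails, and take $Y$ and $F$ from Proposition~\ref{examples}. Sending $\gamma\colon S\to Y$ to $\gamma^*(F|\gamma(S))$ defines a continuous functor $\pt(\Sh(Y))\to\set$. If it were isomorphic to $\ev_A$, then $F$ would be the restriction of the sheaf $A$ to the compact subsets of $Y$. So $F$ would be effective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{sub} and Theorem~\ref{extension}, evaluation $E\to\Cont(\Pt(E),\SET)$ is fully faithful in ZFC. Assume $(*)$ and PID, and let $F\in\Cont(\Pt(E),\SET)$. Then $F(G)$ is effective by Theorem~\ref{descent}. So $F$ is isomorphic to some $\ev_A$ on $\pt(E)$ by Theorem~\ref{criterion}, and on $\Pt(E)$ by Theorem~\ref{extension}. Thus evaluation is an equivalence. The statement about $\Geom(E,E')$ follows as in (b)$\Rightarrow$(c) above.

If $(*)$ fails, the formula in (b)$\Rightarrow$(a) makes sense for every Stone space $S$. It gives a continuous functor $\Pt(\Sh(Y))\to\SET$ which is not induced by a geometric morphism.
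\end{proof}

\subsection{What holds in ZFC}

\begin{proof}[Proof of Theorem~\ref{D}]
We have just seen that $E\to\Cont(\Pt(E),\SET)$ is fully faithful. Applying this to diagrams indexed by $C'$ gives the first assertion.

Now suppose that $\Pt(f)$ is an equivalence, and write it as $M\mapsto fM$, so that $(fM)(B)=M(f^*B)$. By Lemma~\ref{restrict} it restricts to an equivalence $\pt(E)\to\pt(E')$. We apply Lemma~\ref{formal} to $f^*$. This functor is conservative, since every model of $E'$ is isomorphic to some $fM$.

A subobject $H\subseteq f^*B$ gives a subobject of $\ev_B\circ\pt(f)$. Transport it along the equivalence to a subobject of $\ev_B$. By Proposition~\ref{sub} this comes from some $B'\subseteq B$, and $H=f^*B'$ by conservativity of the countable models. So $f^*$ is surjective on subobjects.

It remains to cover each $c\in C$ by objects of the form $f^*B$. Let $M$ be a countable model and $m\in M(c)$. We must find a map $f^*B\to c$ whose image at $M$ contains $m$. We may assume that $M=M_x$, with $c_1=c$ and $m=g_{x|1}(x)$.

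List the elements of the countable model $fM$ as $b_j\in M(f^*c'_j)$, for $j\in\omega$, where $c'_j\in C'$. We have $M(A)=\colim_kE(c_k,A)$ for all $A\in E$. So there are integers $1\leq k_0<k_1<\cdots$ and maps $w_j\colon c_{k_j}\to f^*c'_j$ with $b_j=w_j(g_{x|k_j}(x))$. Put $B_n=f^*(c'_0\times\dots\times c'_n)$. Let $R_n\subseteq B_n\times c$ be the image of the map from $c_{k_n}$ given by $w_0,\dots,w_n$ and the arrows of $x$.

If some $R_n\to B_n$ is monic, then $R_n$ has the form $f^*B$, and $R_n\to c$ is the required map. Suppose that none is monic. Then for each $n$ there is a countable model $N_n$, with two elements of $N_n(c_{k_n})$ that have the same image in $N_n(B_n)$ and different images in $N_n(c)$. Applying Lemma~\ref{lift} to each of the two elements gives $y_n,z_n\in[x|k_n]$ and an isomorphism $h_n\colon M_{y_n}\to M_{z_n}$ such that
\[h_n(w_j(g_{x|k_j}(y_n)))=w_j(g_{x|k_j}(z_n))\quad(j\leq n),\qquad h_n(g_{x|1}(y_n))\neq g_{x|1}(z_n).\]
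Put $y_\infty=z_\infty=x$ and $h_\infty=\mathrm{id}$. Every element of $fM$ is some $b_j$, so the equations show that $(fh_n)_n$ is a morphism of families $f(y^*G)\to f(z^*G)$ over the convergent sequence. By fullness it comes from a morphism $y^*G\to z^*G$. By faithfulness over a point, the fibres of that morphism are the $h_n$. Continuity at $\infty$ now gives $h_n(g_{x|1}(y_n))=g_{x|1}(z_n)$ for large $n$, a contradiction.

Thus every object of $E$ is a quotient of some $f^*B$, and $f^*$ is an equivalence by Lemma~\ref{formal}.
\end{proof}

\subsection{Two theories with the same condensed category of models}

Assume $(*)$. An equivalence $\Pt(E)\simeq\Pt(E')$ restricts to $\pt(E)\simeq\pt(E')$ by Lemma~\ref{restrict}, and then $E\simeq E'$ by Theorem~\ref{A}(c). This is the first half of Theorem~\ref{C}. We now construct the example for the second half.

By Lemma~\ref{space} there is a Polish space $Y$ with $\check H^2(Y;\ZZ)\neq0$, all of whose compact subsets are zero-dimensional. Represent a non-zero class by a cocycle of locally constant functions $\nu_{ijk}$ on a countable open cover $(U_i)$.

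Let $\mathbb T_\nu$ be the following theory. It contains the propositional theory of a point $y\in Y$. For each $i$ it has a sort $Q_i$, which is a $\ZZ$-torsor if $y\in U_i$ and is empty otherwise. When $y\in U_i\cap U_j$ it has an equivariant map $\tau_{ij}\colon Q_j\to Q_i$. When $y\in U_i\cap U_j\cap U_k$ it requires
\[\tau_{ij}\tau_{jk}=\nu_{ijk}(y)\cdot\tau_{ik}.\]
The sets on which $\nu_{ijk}$ takes a given value are open, so this is a countable geometric theory. Let $E_\nu$ be its classifying topos. Let $E_0$ classify the theory of a point of $Y$ together with a $\ZZ$-torsor.

A family for $E_0$ over a space $S$ is a continuous map $\gamma\colon S\to Y$ together with a $\ZZ$-torsor on $S$. A family for $E_\nu$ is such a map together with a \emph{twisted torsor over $\gamma$}, meaning a system of torsors on the sets $\gamma^{-1}(U_i)$ and maps $\tau_{ij}$ as above. In both cases all morphisms are invertible and preserve $\gamma$.

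Twisted torsors exist over the inclusion of each $U_l$: take trivial torsors and $\tau_{ij}=\nu_{ijl}$. Any two twisted torsors over the same map are locally isomorphic, and their sheaf of automorphisms is $\ZZ$. None exists over $\mathrm{id}_Y$. Indeed, after refining the cover so that the $Q_i$ are trivial, the $\tau_{ij}$ would be a cochain with coboundary $\nu$.

\begin{proposition}\label{different}
The toposes $E_0$ and $E_\nu$ are not equivalent.
\end{proposition}

\begin{proof}
An equivalence $E_0\to E_\nu$ gives an equivalence $\Psi$ on families over all topological spaces, compatible with pullback. For both toposes the isomorphism classes of models are the points of $Y$, so $\Psi$ induces a bijection $h\colon Y\to Y$.

Apply $\Psi$ to the trivial torsor over $\mathrm{id}_Y$. The result is a twisted torsor over a continuous map, and looking at fibres shows that this map is $h$. Applying $\Psi^{-1}$ to a twisted torsor over $U_l$ shows in the same way that $h^{-1}$ is continuous on $U_l$. So $h$ is a homeomorphism. Pulling back along $h^{-1}$ gives a twisted torsor over $\mathrm{id}_Y$, which is impossible.
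\end{proof}

The recursion in the next proof is of the kind used in Goblot's vanishing theorem for derived limits \cite{Goblot}.

\begin{proposition}\label{same}
If $\mathfrak d=\aleph_1$, then $\Pt(E_0)\simeq\Pt(E_\nu)$.
\end{proposition}

\begin{proof}
Choose a model $Q^y$ of $\mathbb T_\nu$ over each $y\in Y$. For compact $K\subseteq Y$, a \emph{$K$-structure} is a choice of topologies making $(Q^y)_{y\in K}$ a twisted torsor over the inclusion of $K$.

Every open cover of $K$ is refined by a finite clopen partition. So twisted torsors over $K$ exist, and any two are isomorphic. Hence $K$-structures exist, and the group of all functions $K\to\ZZ$ acts transitively on them, by transport along automorphisms of the fibres. The stabiliser of any $K$-structure is the group of continuous functions.

We choose $K$-structures for all $K$, compatibly with restriction. The space $Y$ is homeomorphic to a closed subspace of $\mathbb R^\omega$, and $\mathfrak d=\aleph_1$. So there are compact sets $K_\alpha$, for $\alpha<\omega_1$, such that every compact subset of $Y$ lies in one of them. It suffices to choose $K_\alpha$-structures $\rho_\alpha$ which agree on pairwise intersections.

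Suppose that $\rho_\beta$ has been chosen for $\beta<\alpha$. List these ordinals as $\beta_0,\beta_1,\dots$, in a finite or infinite sequence, and put $L_n=K_\alpha\cap K_{\beta_n}$. Fix any $K_\alpha$-structure $\rho$. On $L_n$ we have $\rho_{\beta_n}=\chi_n\cdot\rho$ for some function $\chi_n\colon L_n\to\ZZ$. Each difference $\chi_n-\chi_m$ is continuous on $L_n\cap L_m$.

We build a function $\chi$ such that $\chi-\chi_n$ is continuous on $L_n$ for every $n$. Suppose that $\chi$ has been defined on $\bigcup_{m<n}L_m$, with this property for all $m<n$. Then $\chi-\chi_n$ is continuous on each of the finitely many closed sets $L_n\cap L_m$, and hence on their union. Since $L_n$ is a Stone space, it extends from this union to a continuous function $r\colon L_n\to\ZZ$. Put $\chi=\chi_n+r$ on $L_n$; this changes no earlier value. At the end, extend $\chi$ arbitrarily to $K_\alpha$. Then $\rho_\alpha=\chi\cdot\rho$ agrees with all the earlier structures.

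For a continuous map $\gamma$ from a Stone space to $Y$, let $Q^\gamma$ be the pullback of the chosen structure on the image of $\gamma$. These twisted torsors are compatible with all pullbacks. The functor
\[(\gamma,R)\longmapsto(\gamma,\,R\times^{\ZZ}Q^\gamma)\]
is an equivalence over each Stone space: its inverse sends a twisted torsor $Q$ over $\gamma$ to the torsor of local isomorphisms $Q^\gamma\to Q$. It commutes with pullback, so it is an equivalence $\Pt(E_0)\to\Pt(E_\nu)$.
\end{proof}

The statement in Theorem~\ref{C} therefore holds under OCA and fails under the continuum hypothesis. Each of these is consistent relative to ZFC, which completes the proof of Theorem~\ref{C}.

\begin{note*}
By Lemma~\ref{restrict}, the equivalence of Proposition~\ref{same} restricts to $\pt(E_0)\simeq\pt(E_\nu)$. So the independence also holds for light condensed categories of countable models. By Theorem~\ref{D}, this equivalence is not induced by any geometric morphism.
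\end{note*}

\appendix

\section{Coherent families with arbitrary values}

\begin{lemma}\label{alphabet}
If every coherent family with values in a countable set is trivial, then every coherent family is trivial.
\end{lemma}

\begin{proof}
A family $(\phi_f)$ takes at most $2^{\aleph_0}$ values, so we may assume that its values lie in $2^\omega$. For $r\in2^\omega$ let $r|j$ denote its first $j$ digits. For $(n,j)\in I_f$ put
\[\phi'_f(n,j)=\bigl(\phi_f(n,i)|j\bigr)_{i\leq j}.\]
This is a coherent family with values in a countable set. Let $\psi'$ trivialise it.

Call a column $n$ \emph{good} if there are $r_{n,i}\in2^\omega$ with $\psi'(n,j)=(r_{n,i}|j)_{i\leq j}$ for all $j$. If a column is not good, this is witnessed by a finite initial segment of it, and such a segment cannot occur in any $\phi'_f$. If infinitely many columns were not good, we could choose $f$ with $I_f$ containing the witnesses, and $\psi'$ would not trivialise $\phi'_f$. So almost all columns are good. Put $\psi(n,i)=r_{n,i}$ on good columns, and define $\psi$ arbitrarily elsewhere.

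Suppose that $\psi$ differs from $\phi_f$ at $(n,i_n)\in I_f$ for infinitely many $n$. Choose $g\geq f$ so that each of these differences appears within the first $g(n)$ digits. By coherence, $\phi_g(n,i_n)=\phi_f(n,i_n)$ for almost all these $n$. Hence $\phi'_g(n,g(n))\neq\psi'(n,g(n))$ for infinitely many $n$, a contradiction.
\end{proof}

\section{A Polish space whose cohomology is invisible on compact sets}

The construction below is the classical one for totally disconnected complete spaces of positive dimension, due to Mazurkiewicz and used in this form by Rubin, Schori and Walsh \cite{RSW}. We include it in order to verify the cohomological statement.

\begin{lemma}\label{space}
There is a Polish space $Y$ with $\check H^2(Y;\ZZ)\neq0$, all of whose compact subsets are zero-dimensional.
\end{lemma}

\begin{proof}
Let $N=S^2\times[0,1]$. The continua in $N$ which meet both boundary spheres form a compact metrisable space under the Hausdorff metric. So there is a continuous surjection $t\mapsto C_t$ onto this space from a Cantor set $\Delta\subseteq(0,1)$. The set
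\[Z=\{(v,t)\in N:t\in\Delta,\ (v,t)\in C_t\}\]
is compact. It projects onto $\Delta$, because each $C_t$ meets every level of $N$.

Let $Y\subseteq Z$ consist of the lexicographically least point of each fibre, where $S^2\subseteq\mathbb R^3$. For $k\leq3$ and $n\geq1$, consider the set of $(v,t)\in Z$ for which there is $(v',t)\in Z$ with $v'_i=v_i$ for $i<k$ and $v'_k\leq v_k-1/n$. These sets are compact, and their union is $Z\setminus Y$. So $Y$ is a $G_\delta$ set, hence Polish. The projection $Y\to\Delta$ is injective, so compact subsets of $Y$ embed in $\Delta$ and are zero-dimensional. By construction $Y$ meets every continuum joining the two boundary spheres.

Suppose that the generator of $H^2(N;\ZZ)$ restricts to zero on $Y$. Every subset of a metrisable space is taut for \v Cech cohomology \cite{Spanier}; that is, its cohomology is the colimit of the cohomologies of its open neighbourhoods. So the generator vanishes on an open set $U$ with $Y\subseteq U\subseteq S^2\times(0,1)$.

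No component of the compact set $N\setminus U$ meets both boundary spheres. Hence $N\setminus U$ is a disjoint union of compact sets $B_0\supseteq S^2\times\{0\}$ and $B_1\supseteq S^2\times\{1\}$. Choose a smooth function $\lambda\colon N\to[0,1]$ which is $0$ near $B_0$ and $1$ near $B_1$, and a regular value $r\in(0,1)$. Then $\lambda^{-1}(r)$ is a closed surface contained in $U$. Together with $S^2\times\{0\}$, it bounds $\lambda^{-1}[0,r]$. So the generator takes the value $1$ on its fundamental class modulo $2$. This contradicts the vanishing on $U$.
\end{proof}

\end{document}
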